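# The Jacobian torsor on quasi-trees is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Ding and Kim constructed a natural simply transitive action of the Jacobian of a ribbon graph on its spanning quasi-trees. We prove that this action is consistent with deletion and contraction, and that it and its inverse are the only such families of actions. The same method shows that regular matroids with signatures have exactly four consistent families, as Ganguly and McDonough conjectured. Regular orthogonal matroids with arbitrary acyclic signatures have none.

## 1. Introduction

A *ribbon graph* is a connected graph cellularly embedded in a closed oriented surface. A *spanning quasi-tree* is a spanning subgraph whose neighbourhood has one boundary component. Merino, Moffatt and Noble [MMN] attached to a ribbon graph a finite abelian group, its Jacobian, whose order is the number of spanning quasi-trees.

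### Previous results

Baker, Ding and Kim [BDK, Theorem 1] proved that the Jacobian acts naturally and simply transitively on the spanning quasi-trees. This extends the planar results of [CCG, BW]. More generally, they obtained an action on the bases of a regular orthogonal matroid from any regular representation and acyclic signature [BDK, Theorem 2]. This extends the Backman–Baker–Yuen (BBY) action for regular matroids [BBY]. We write $\Gamma$ for all these actions.

Tóthmérész [T] identified the ribbon graph action with rotor-routing on the medial digraph. Whistler [W], using [DK], transported it to some non-orientable graphs. These results do not address whether other natural actions exist.

Ganguly and McDonough [GM] made that question precise. A *torsor algorithm* assigns to each object in a class a simply transitive action of its Jacobian, compatibly with isomorphisms. It is *consistent* if the action of a single edge survives deleting or contracting any other edge whose membership it leaves unchanged, and does not disturb other components (Definition 2.2). Two results are known.

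* Plane graphs have exactly four consistent algorithms [GM]. This settled a conjecture of Klivans.
* On regular matroids with acyclic or triangulating signatures, $\Gamma$ is consistent (Ding, McDonough, Tóthmérész and Yuen [DMTY]). Uniqueness was conjectured in [GM, Conjecture 6.14], and a variant of that conjecture is posed in [DMTY].

To my knowledge, neither consistency nor uniqueness was known for ribbon graphs of positive genus.

### New results

Let $\Gamma^{-1}$ be the action in which $u$ acts as $-u$ does under $\Gamma$.

**Theorem A.** *Let $1\le g\le\infty$. On ribbon graphs of genus at most $g$, the Baker–Ding–Kim algorithm $\Gamma$ is consistent. The only consistent torsor algorithms on this class are $\Gamma$ and $\Gamma^{-1}$.*

This strengthens the existence theorem of [BDK] to a characterization. It also shows that two of the four planar algorithms do not extend to the torus.

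**Theorem B.** *Consider oriented regular matroids with an acyclic circuit signature $\sigma$ and an acyclic cocircuit signature $\sigma^*$. There are exactly four consistent torsor algorithms: the BBY actions of $(\varepsilon\sigma,\varepsilon^*\sigma^*)$, for fixed $\varepsilon,\varepsilon^*\in\{\pm1\}$. The same holds for triangulating signatures.*

This proves the uniqueness conjecture in both settings. The only symmetry assumed in Theorem B is that an algorithm does not depend on the names of the elements. Invariance under reorientation is a consequence.

**Theorem C.** *There is no consistent torsor algorithm on regular orthogonal representations with arbitrary acyclic signatures. This remains true if only representations of ribbon graphs of genus at most one are allowed.*

In particular, the general actions of [BDK, Theorem 2] are not consistent.

Theorems A and B follow from a rigidity theorem (Theorem 3.1), which reduces uniqueness to objects with three elements and three bases. To prove it, we replace elements by many parallel or series copies. Each basis then becomes a box of bases. Consistency forces the generators to act on these boxes by translations, and we show that the translations are determined by three-element minors.

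## 2. Setting

### 2.1 Representations and the action Γ

Let $E$ be a finite set and $E^*$ a disjoint copy, with the involution $x\mapsto x^*$. Write $\underline x$ for the element of $E$ in $\{x,x^*\}$. A *transversal* contains exactly one element of each such pair, and a *subtransversal* is a subset of a transversal.

We write vectors of $\mathbb Z^{E\cup E^*}$ as formal sums of elements. Let $\mathbf e_x\in\mathbb Z^E$ be the unit vector at $\underline x$, and define $\pi:\mathbb Z^{E\cup E^*}\to\mathbb Z^E$ by $\pi(x)=\mathbf e_x$. For $f\in E$, the vectors $\pm\mathbf e_f$ are the *generators on $f$*.

A *regular orthogonal representation* assigns a pair $\pm C$ of $\{0,\pm1\}$-vectors to each circuit of an orthogonal matroid, with that circuit as support. These *signed circuits* must span a lattice $L$ that is isotropic for the form $\sum_x v_xw_{x^*}$. We identify the representation with $L$, and use the following facts from [BDK, §§2–3].

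**(F1)** The bases are the transversals that support no nonzero vector of $L$. For a basis $B$ and $z\notin B$, there is a unique signed circuit $C(B,z)$ supported in $(B\setminus z^*)\cup z$ with coefficient $1$ at $z$. For each $B$, these *fundamental circuits* form a $\mathbb Z$-basis of $L$. Up to sign, every signed circuit is fundamental for some basis.

**(F2)** Two bases differ in an even number of pairs. For distinct $y,z\in B$ we have $C(B,y^*)_z=-C(B,z^*)_y$. This number is nonzero exactly when replacing $y,z$ by $y^*,z^*$ gives a basis; such a replacement is a *pivot*. Any two bases containing a set $S$ are joined by pivots through bases containing $S$.

**(F3)** The order of the Jacobian $J=\mathbb Z^E/\pi(L)$ is the number of bases.

**(F4)** If $O,O'\in\{\pm\frac12\}^E$ and $O-O'\in\pi(L)$, then $O-O'$ is a sum of vectors $\pi(C)$ with disjoint supports, where each $C$ is a signed circuit.

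An oriented regular matroid is the special case in which the signed circuits lie on $E$ and the signed cocircuits lie on $E^*$.

A *signature* $\sigma$ contains one vector from each pair $\pm C$. It defines $\beta(B)\in\{\pm\frac12\}^E$ as follows: for $z\notin B$, we put $\beta(B)_{\underline z}=\frac12$ exactly when $C(B,z)\in\sigma$.

The signature is *acyclic* if no nontrivial nonnegative combination of its members is zero. Say that $C$ *conforms to* $B$ if $C_z=2\beta(B)_{\underline z}$ for all $z\in\operatorname{supp}C\setminus B$. The signature is *triangulating* if every signed circuit that conforms to some basis lies in $\sigma$. Since every circuit is fundamental, this is equivalent to the definition in [BDK, DMTY].

By [BDK, §4], acyclic signatures are triangulating, and every triangulating signature gives a simply transitive action $\Gamma$:
$$u\circ B=B'\iff \beta(B')-\beta(B)\equiv u \pmod{\pi(L)}.$$

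A set $X\subseteq E$ is a *separator* if $L$ is the direct sum of its sublattices supported on $X\cup X^*$ and on the complement. For a matroid, the separators are the unions of connected components.

**Lemma 2.1.** *If $\mathbf e_f=0$ in $J$, then $\{f\}$ is a separator.*

*Proof.* Let $\pi(v)=\mathbf e_f$ with $v\in L$. Each integer $v_hv_{h^*}$ is at most $0$, and their sum is $0$ by isotropy. So they all vanish, and $v=x$ for some $x\in\{f,f^*\}$. By isotropy, the $x^*$-coordinate vanishes on $L$. Hence $L$ splits off $\mathbb Zx$. ∎

### 2.2 Minors and blow-ups

Let $x\in E\cup E^*$ belong to some basis.

**Minors.** The lattice $L/x$ is obtained from $\{v\in L:v_{x^*}=0\}$ by erasing the coordinates $x,x^*$. This is contraction of $e$ when $x=e\in E$, and deletion of $e$ when $x=e^*$. Its bases are the sets $B\setminus x$ with $x\in B$, and their fundamental circuits are the restrictions of those of $B$.

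Erasing is injective because $x\notin L$. So each signed circuit of $L/x$ comes from a unique signed circuit of $L$, and $\sigma$ induces a signature on $L/x$. The vector $\beta(B\setminus x)$ is the restriction of $\beta(B)$. Linear relations and conformity both lift to $L$, so the acyclic and triangulating properties are inherited.

**Blow-ups.** For $k\geq1$, replace the pair $x,x^*$ by pairs $x_i,x_i^*$ with $1\le i\le k$. Call the $x_i$ the *copies of $x$*. The lattice $L[x,k]$ consists of the vectors $v$ with $v_{x_1^*}=\dots=v_{x_k^*}$ whose *collapse* $\bar v$ lies in $L$. Here $\bar v_x=\sum_i v_{x_i}$ and $\bar v_{x^*}=v_{x_1^*}$, and the other coordinates are unchanged. For matroids this is parallel extension if $x\in E$, and series extension if $x\in E^*$.

The signed circuits of $L[x,k]$ are the vectors $x_i-x_j$ and the *lifts* of signed circuits of $L$. A lift replaces $x$ by one $x_i$, and $x^*$ by $\sum_j x_j^*$. The bases are of two kinds:

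* for $B\ni x$ and $1\le i\le k$, the basis $(B,i)$, which contains $x_i$ and all $x_j^*$ with $j\ne i$;
* for $B\not\ni x$, a basis containing every $x_j^*$, again denoted $B$.

Give $L[x,k]$ the signature consisting of the lifts of members of $\sigma$ and the vectors $x_i-x_j$ with $i<j$. Then $\beta$ is unchanged away from the copies. If $x\notin B$, its value at every copy is $\beta(B)_{\underline x}$. If $x\in B$, then
$$\beta(B,i)_{\underline{x_j}}=\begin{cases}+\frac12&j<i,\\ \beta(B)_{\underline x}&j=i,\\ -\frac12&j>i.\end{cases}\tag{1}$$

If $\sigma$ is triangulating, so is this signature. Indeed, a conforming lift collapses to a conforming circuit, and $x_j-x_l$ can conform to a basis only if $j<l$.

If $\sigma$ is acyclic, so is this signature. Indeed, collapsing a nonnegative relation shows that it involves no lifts, and the vectors $x_i-x_j$ with $i<j$ satisfy no nontrivial nonnegative relation.

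In the Jacobian of $L[x,k]$, all the $\mathbf e_{x_i}$ are equal. We denote their common class by $\mathbf e_x$, so that $\mathbb Z^E$ maps to the Jacobian of every blow-up. If $v\in L$ and $v_{x^*}=0$, then $\pi(v)$ maps to zero. Separators of $L$ give separators of $L[x,k]$.

### 2.3 Consistency

A *family* is a class of objects, with a notion of isomorphism, having the following properties.

1. Each object $M$ has a representation $L$ and a nonempty set of triangulating *defining signatures*, all of which give the same action $\Gamma$.
2. For $x$ in some basis, there are objects $M/x$ and $M[x,k]$ with representations $L/x$ and $L[x,k]$. Defining signatures induce defining signatures.
3. Operations at different elements commute, and $M[x,1]=M$. For $k\geq2$, renumbering the copies in order gives an isomorphism $M[x,k]/x_i^*\cong M[x,k-1]$.

We call the passage to $M[x,k]/x_i^*$ *removing the copy $x_i$*.

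The two classes in Theorem B are families, with relabellings as isomorphisms. Section 4 shows that ribbon graphs form a family.

**Definition 2.2** (after [GM, DMTY]). A *torsor algorithm* $\alpha$ assigns to each object $M$ a simply transitive action $(u,B)\mapsto u\cdot B$ of $J(M)$ on its bases, compatibly with isomorphisms. It is *consistent* if the following hold whenever $a$ is a generator on $f$ and $a\cdot B=B'$.

* **(C1)** If $x\in B\cap B'$ and $\underline x\neq f$, then $a\cdot(B\setminus x)=B'\setminus x$ in $M/x$.
* **(C2)** If $X$ is a separator containing $f$, then $B$ and $B'$ agree outside $X\cup X^*$.

When we apply (C1) to a move by $\pm\mathbf e_x$ in a blow-up, we represent the generator on a copy that is not being removed.

## 3. Rigidity

Call an object *elementary* if $|E|=3$ and it has exactly three bases. Its Jacobian is $\mathbb Z/3$, so its only simply transitive actions are $\Gamma$ and $\Gamma^{-1}$.

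**Theorem 3.1.** *Suppose that $\Gamma$ is consistent on a family. If a consistent algorithm $\alpha$ agrees with $\Gamma$ on all elementary objects, then $\alpha=\Gamma$.*

Throughout, $\cdot$ denotes $\alpha$ and $\circ$ denotes $\Gamma$. Lemmas 3.2–3.5 hold for any consistent $\alpha$, whether or not $\Gamma$ is consistent.

Let $S$ be a subset of a basis of $M$, and let $Y_S$ be the set of bases containing $S$. Let $M[S,\mathbf k]$ be obtained by blowing up each $x\in S$ into $k_x$ copies. Its bases that contain a copy of every element of $S$ are the pairs $(B,\mathbf i)$, where $B\in Y_S$ and $\mathbf i$ lies in the box $\prod_{x\in S}\{1,\dots,k_x\}$. We identify $\mathbb Z^S$ with the span of the vectors $\mathbf e_x$, $x\in S$.

**Lemma 3.2.** *Let $B,B'\in Y_S$ and $u\in\mathbb Z^{E\setminus\underline S}$. Suppose that $u\circ(B\setminus S)=B'\setminus S$ in $M/S$. Then there is $\mathbf s\in\mathbb Z^S$ such that, in every $M[S,\mathbf k]$ and for all $\mathbf i,\mathbf i'$ in the box,*
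$$(u+\mathbf i'-\mathbf i-\mathbf s)\circ(B,\mathbf i)=(B',\mathbf i').$$
*For $x\in S$, the same formula holds for $M/x$ and $S\setminus x$, with $\mathbf s$ restricted. If $u=0$, we may take $\mathbf s=0$.*

*Proof.* By hypothesis there are $v\in L$ vanishing on $S^*$ and $\mathbf s\in\mathbb Z^S$ with
$$\beta(B')-\beta(B)=u+\pi(v)-\mathbf s.$$
If $u=0$, then $B=B'$, and we take $v=0$ and $\mathbf s=0$.

In the Jacobian of the blow-up, $\pi(v)$ is zero. By (1), the class of $\beta(B',\mathbf i')-\beta(B,\mathbf i)$ is that of $\beta(B')-\beta(B)+\mathbf i'-\mathbf i$. This gives the formula. For $M/x$, erase the coordinate $\underline x$ from the displayed identity. ∎

**Lemma 3.3.** *Let $1<i<k$, and let $a$ be a generator. In $M[x,k]$, the basis $a\cdot(B,i)$ contains one of $x_{i-1},x_i,x_{i+1}$.*

*Proof.* Suppose not. Apply (C1) in two ways, removing either $x_{i-1}$ or $x_{i+1}$. Both minors are $M[x,k-1]$, and $a\cdot(B,i)$ becomes the same basis in both. But $(B,i)$ becomes $(B,i-1)$ in the first and $(B,i)$ in the second. This contradicts the injectivity of the action of $a$. ∎

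**Lemma 3.4.** *For $B\in Y_S$ and a generator $a$, there are $B'\in Y_S$ and $\mathbf s\in\{0,\pm1\}^S$ such that*
$$a\cdot(B,\mathbf i)=(B',\mathbf i+\mathbf s)$$
*in every $M[S,\mathbf k]$, whenever $\mathbf i$ and $\mathbf i+\mathbf s$ both lie in the box.*

We call $B'$ the *target* and $\mathbf s$ the *displacement* of $a$ at $B$.

*Proof.* By Lemma 3.3, applied in each coordinate, we can define $B'$ and $\mathbf s$ by the case in which all $k_x=3$ and all $i_x=2$.

Suppose $1<i_x<k_x$ for all $x$. Lemma 3.3 lets us remove every copy except those numbered $i_x-1,i_x,i_x+1$. By (C1), this reduces to the defining case.

For general $\mathbf i$, add one copy at each end in every coordinate, apply the previous case, and remove the new copies. ∎

**Lemma 3.5.** *Let $z\in B$ and $S=\{z\}$. At $B$, the generator $\mathbf e_z$ has target $B$ and displacement $\pm1$. The displacement is $+1$ if $\alpha$ agrees with $\Gamma$ on elementary objects.*

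*Proof.* First blow up all of $B$. Since $Y_B=\{B\}$, the generator $\mathbf e_z$ has target $B$ and some displacement $\mathbf s\in\{0,\pm1\}^B$. We show that $s_x=0$ for $x\neq z$.

Let $n=|E|$. Take $k_z=n+2$, with $i_z=1$ if $s_z\ge0$ and $i_z=n+2$ otherwise. For $x\neq z$, take $k_x=4n+5$ and $i_x=2n+3$. A lift of $C=C(B,z^*)$ gives the relation
$$(n+2)\,\mathbf e_z+\sum_{x\in B\setminus z}C_x\mathbf e_x=0$$
in the Jacobian of the blow-up.

Apply the terms of this relation to $(B,\mathbf i)$ one generator at a time, beginning with the terms $\mathbf e_z$. This gives a closed walk of at most $2n+1$ steps. Fix $x\neq z$. By Lemma 3.3, every basis on the walk contains a copy of $x$ other than the first or last, and its index changes by at most $1$ per step. By Lemma 3.4, the first $n+1$ steps change this index by $(n+1)s_x$. At most $n$ steps remain, so $s_x=0$.

We may now take $k_x=1$ for all $x\neq z$ in Lemma 3.4. This gives $\mathbf e_z\cdot(B,i)=(B,i+s_z)$ in $M[z,k]$. By (C1), the move descends to the elementary object $(M/(B\setminus z))[z,3]$. There $\mathbf e_z$ raises the index by $1$ under $\Gamma$, by Lemma 3.2. So $\mathbf e_z\ne0$ there, and hence $s_z\neq0$. If the two actions agree there, then $s_z=1$. ∎

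From now on, assume the hypotheses of Theorem 3.1. Applying Lemma 3.5 one coordinate at a time gives
$$(\mathbf i'-\mathbf i)\cdot(B,\mathbf i)=(B,\mathbf i')=(\mathbf i'-\mathbf i)\circ(B,\mathbf i).\tag{2}$$
So the two actions agree within each box. The next lemma compares neighbouring boxes.

**Lemma 3.6.** *Let $B_1,B_2$ be bases with $B_1\setminus B_2=\{y,z\}$, and let $S=B_1\cap B_2$. At $B_1$, the generator $u=\mathbf e_y$ has target $B_2$ and the same displacement under both algorithms.*

*Proof.* By (F2), $Y_S=\{B_1,B_2\}$, and for some $\kappa=\pm1$,
$$C(B_1,y^*)=y^*+\kappa z+\cdots,\qquad C(B_1,z^*)=z^*-\kappa y+\cdots.$$
The omitted terms are supported on $S$. Up to sign, they give vectors $\mathbf b,\mathbf c\in\{0,\pm1\}^S$ such that, in the Jacobian of every $M[S,\mathbf k]$,
$$-\kappa\mathbf e_z=u+\mathbf b,\qquad \kappa\mathbf e_z=u+\mathbf c,\qquad -u=u+\mathbf b+\mathbf c.\tag{3}$$

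The element $u$ is nonzero in $J(M/S)=\mathbb Z/2$. So its target under $\Gamma$ is $B_2$, by Lemma 3.2. If its target under $\alpha$ were $B_1$, then (2) would make its target under $\Gamma$ equal to $B_1$ too. Thus both targets are $B_2$.

Fix either algorithm, and let $\mathbf s$ be the displacement of $u$. We show that $\mathbf s$ does not depend on which algorithm was fixed. By (2) and (3), the generators $u,-\kappa\mathbf e_z,\kappa\mathbf e_z,-u$ have displacements
$$\mathbf s,\qquad \mathbf s+\mathbf b,\qquad \mathbf s+\mathbf c,\qquad \mathbf s+\mathbf b+\mathbf c.\tag{4}$$
All four vectors lie in $\{0,\pm1\}^S$.

Suppose that one of them vanishes at $x\in S$. Take $k_x=1$ in Lemma 3.4 and apply (C1). The displacement of the corresponding generator in $M/x$ is then the restriction of its displacement in $M$. The vectors $\mathbf b$ and $\mathbf c$ also restrict. Hence *passing to $M/x$ restricts $\mathbf s$.*

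Call $x$ *active* if $(b_x,c_x)\neq(0,0)$. For active $x$, two of the vectors (4) differ by $1$ at $x$, so one of them vanishes there. We may therefore pass to the minor by all active elements. In that minor $\{\underline y,\underline z\}$ is a separator, by (F1) and (F2). So (C2) gives $s_x=0$ for every inactive $x$.

It follows that the restriction step is available at every element of $S$. To determine $s_x$ for active $x$, we may thus assume $S=\{x\}$.

If $b_x$ and $c_x$ are both nonzero, the four numbers (4) span an interval of length $2$. This forces $s_x=-(b_x+c_x)/2$.

If exactly one is nonzero, then $M$ is elementary by (F2). The displacements $s_x$ and $s_x+b_x+c_x$ of $u$ and $-u$ differ by $1$, so one of them is zero. By Lemma 3.4 with $k_x=1$, the corresponding generator takes $B_1$ to $B_2$ in $M$. Only one of $\pm u$ can do this, since $J(M)=\mathbb Z/3$. By hypothesis it is the same one for both algorithms. This determines $s_x$. ∎

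### Proof of Theorem 3.1

For bases $P,P'$ of an object, write $P\sim P'$ if the same element of the Jacobian takes $P$ to $P'$ under both algorithms. This is an equivalence relation, and we must show that it has one class.

Fix $M$. Let $M[S]$ be the blow-up with all $k_x=3$, and let $Z_S=Y_S\times\{1,2,3\}^S$. We prove by downward induction on $|S|$ that $Z_S$ lies in one class of $M[S]$. The case $S=\emptyset$ is the theorem.

By (2), each box $\{B\}\times\{1,2,3\}^S$ lies in one class. If $|S|\geq|E|-2$, there are at most two boxes, and Lemma 3.6 joins them.

Now let $|S|\le|E|-3$, and put $N=M[S]$. The set $Y_S$ is connected by pivots, and two bases related by a pivot share an element $x\notin S$. So it suffices, for each such $x$, to join the boxes indexed by $Y_{S\cup x}$.

Since $\Gamma$ is transitive on $M/(S\cup x)$, we need only consider $B,B'\in Y_{S\cup x}$ such that a generator $a$ of that minor takes $B\setminus(S\cup x)$ to $B'\setminus(S\cup x)$ under $\Gamma$.

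Let $(\mathbf s,t)\in\mathbb Z^S\times\mathbb Z$ be the vector given by Lemma 3.2 for $S\cup x$. Comparing in a large blow-up with Lemma 3.4, applied to the consistent algorithm $\Gamma$, shows that its entries lie in $\{0,\pm1\}$. Replacing $(B,B',a)$ by $(B',B,-a)$ if necessary, assume $t\in\{0,1\}$.

Put $P=(B,\mathbf 2)$ and $P'=(B',\mathbf 2+\mathbf s)$, where $\mathbf 2=(2,\dots,2)$. These are bases of $N$, and we show $P\sim P'$. Lemma 3.2 gives:

* (i) $a\circ(P,j)=(P',j+t)$ in $N[x,3]$, for $1\le j\le 3-t$;
* (ii) $(a-t\mathbf e_x)\circ P=P'$ in $N$;
* (iii) $a\circ(P\setminus x)=P'\setminus x$ in $N/x$.

Since $N[x,3]=M[S\cup x]$, the induction hypothesis shows that (i) also holds for $\alpha$.

*Case $t=0$.* Remove two copies of $x$ from (i). This gives $a\cdot P=P'$, so $P\sim P'$ by (ii).

*Case $t=1$.* We first show that $a\circ(P,3)$ contains no copy of $x$. Let $W=a\circ P$ in $N$.

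Suppose $x\in W$. Then (C1) and (iii) give $W=P'$, so $\mathbf e_x=0$ in $J(N)$ by (ii). By Lemma 2.1, the copies of $\underline x$ form a separator of $N[x,3]$, and so does their complement. Now (C2) contradicts (i).

Thus $x\notin W$, and we may regard $W$ as a basis of $N[x,3]$. There $(-a)\circ W$ contains at most one copy of $x$. Removing two unused copies turns it into $P$, by (C1). So it equals $(P,j)$ for some $j$, and (i) forces $j=3$. Hence $a\circ(P,3)=W$, as claimed.

Now let $X=a\cdot(P,3)$. By Lemma 3.3, $X$ contains a copy of every element of $S$. If it also contained a copy of $x$, it would lie in $Z_{S\cup x}$. The induction hypothesis would then give $X=a\circ(P,3)=W$, a contradiction. So $X$ contains no copy of $x$.

By (2), commutativity, and (i) for $\alpha$,
$$X=a\cdot\big(\mathbf e_x\cdot(P,2)\big)=\mathbf e_x\cdot(P',3).$$
Remove $x_1$ and $x_2$ from the two moves $a\cdot(P,3)=X$ and $\mathbf e_x\cdot(P',3)=X$. We obtain $a\cdot P=\mathbf e_x\cdot P'$ in $N$. By (ii), $P\sim P'$. ∎

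## 4. Ribbon graphs

### 4.1 The medial digraph

Let $G\subset\Sigma$ be a ribbon graph with a reference orientation of its edges. Draw the dual $G^*$, and orient $e^*$ to point north when $e$ points east.

In [BDK], the circuits are the minimal subtransversals that disconnect $\Sigma$. They are signed as oriented boundaries of their two sides. The bases $B$ correspond to the spanning quasi-trees $B\cap E$.

For $p\notin G\cup G^*$, let $\sigma_p$ consist of the signed circuits whose left side contains $p$. These signatures are acyclic, and they all give the same action $\Gamma$, independently of the reference orientation [BDK, §5.2]. We take them as the defining signatures, and write $\beta_p$ for the corresponding maps. Isomorphisms are required to preserve the orientation of the surface. They act on generators as on directed edges.

We use Bouchet's correspondence between quasi-trees and Euler tours [Bo]; see also [T]. The set $G\cup G^*$ cuts $\Sigma$ into quadrilaterals, called *corners*. The *medial digraph* has a vertex at each crossing $e\cap e^*$ and one arc through each corner. We identify arcs with corners.

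At $e$, the southwest and northeast arcs enter. The northwest arc $e^+$ and the southeast arc $e^-$ leave. There are two *transitions* at $e$, that is, pairings of incoming with outgoing arcs. For $x\in\{e,e^*\}$, label by $x$ the transition that does not cross $x$.

Ribbon graphs with at least one edge correspond in this way to connected 2-in, 2-out digraphs with labelled transitions. The starred transitions trace the vertices, and the unstarred ones trace the faces.

A transversal selects a transition at every vertex. The resulting closed trails correspond to the regions into which the transversal cuts $\Sigma$. Thus the bases are the Euler tours.

For a basis $B$, let $R_e$ be the part of its tour that starts with $e^+$ and stops just before $e^-$. Let $C_e=C(B,z)$, where $z\in\{e,e^*\}\setminus B$. Switching the transition at $e$ breaks the tour into $R_e$ and its complement, so these are the two sides of $C_e$. For every edge $h$, the corner $h^+$ lies to the left of both $h$ and $h^*$, and $h^-$ lies to the right of both. With brackets denoting indicators, we get
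$$\pi(C_e)_h=[h^+\in R_e]-[h^-\in R_e],\qquad \beta_p(B)_e=[p\in R_e]-\tfrac12.\tag{5}$$

**Minors.** The ribbon graph $G/x$ is obtained by removing the medial vertex $\underline x$ and joining its arcs along the transition $x$. This is the usual ribbon graph deletion or contraction, and it does not increase the genus.

For $x\in B$, the tour of $B\setminus x$ is the tour of $B$ with the two arcs leaving $\underline x$ absorbed into their predecessors. By (5), the fundamental circuits and $\beta_p$ restrict. So $G/x$ has representation $L/x$, and $\sigma_p$ induces the signature of the arc containing $p$.

**Blow-ups.** The ribbon graph $G[x,k]$ lies on the same surface. Replace $x$ by $k$ parallel copies, oriented like $x$ and numbered from left to right, and subdivide $x^*$ accordingly.

The vectors $x_i-x_j$ and the lifts of signed circuits are signed circuits of $G[x,k]$. They span $L[x,k]$, which is saturated and has the correct rank. So $L[x,k]$ is the representation of $G[x,k]$. If $p$ lies outside the new digons, then $\sigma_p$ is the blow-up signature of §2.2.

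Both operations are local in the medial digraph, and they satisfy property 3 of §2.3. Hence the ribbon graphs of genus at most $g$ form a family.

### 4.2 Consistency

The next lemma is closely related to Tóthmérész's rotor-routing description of $\Gamma$ [T]. We prove it directly.

**Lemma 4.1.** *We have $\mathbf e_f\circ B=B'$ if and only if $\beta_{f^+}(B)$ and $\beta_{f^-}(B')$ agree on $E\setminus f$.*

*Proof.* Take fundamental circuits with respect to $B'$. By (5) and (F2), the vector $\beta_{f^+}(B')-\beta_{f^-}(B')$ has coordinate $\pi(C_h)_f=-\pi(C_f)_h$ at each $h\neq f$, and coordinate $1$ at $f$. It therefore equals $2\mathbf e_f-\pi(C_f)$. So $\mathbf e_f\circ B=B'$ is equivalent to
$$\beta_{f^+}(B)-\mathbf e_f\equiv\beta_{f^-}(B')\pmod{\pi(L)}.$$

Both sides lie in $\{\pm\frac12\}^E$ and have $f$-coordinate $-\frac12$. It remains to show that they are equal whenever they are congruent.

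Suppose they are congruent but unequal. By (F4), there is a signed circuit $C$ avoiding $f,f^*$ whose signs agree with $\beta_{f^+}(B)$ and are opposite to $\beta_{f^-}(B')$. The signatures are triangulating, so $C\in\sigma_{f^+}$ and $-C\in\sigma_{f^-}$. But $C$ avoids the crossing of $f$ and $f^*$, so the corners $f^+$ and $f^-$ lie on the same side of it. This is a contradiction. ∎

**Proposition 4.2.** *The algorithm $\Gamma$ is consistent on ribbon graphs.*

*Proof.* If $x\in B\cap B'$ and $\underline x\ne f$, the criterion of Lemma 4.1 restricts to $G/x$. This proves (C1) for $\mathbf e_f$. Exchanging $B$ and $B'$ proves it for $-\mathbf e_f$.

For (C2), let $X\ni f$ be a separator. The Jacobian, the set of bases and $\beta_p$ all split as products over $X$ and its complement. Let $B''$ be the basis that agrees with $B$ on $X\cup X^*$ and with $B'$ elsewhere. Then $\beta_p(B'')\equiv\beta_p(B)$, so $B''=B$. ∎

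### 4.3 Proof of Theorem A

By Proposition 4.2, $\Gamma$ and $\Gamma^{-1}$ are consistent. They differ on elementary objects. Let $\alpha$ be any consistent algorithm.

For $k=3,4$, let $D_k$ be the digraph on $\mathbb Z/k$ with arcs $i^+=(i\to i-1)$ and $i^-=(i\to i+1)$. At each vertex, one transition goes straight and the other makes a U-turn. A transition system with $m\geq1$ U-turns has $m$ closed trails, and one with no U-turns has two. So the Euler tours are $T_1,\dots,T_k$, where $T_j$ has its only U-turn at $j$.

For $A\subseteq\mathbb Z/k$, let $G_{k,A}$ be the ribbon graph with medial digraph $D_k$ in which the U-turn at $i$ is starred exactly when $i\in A$. If $A$ is empty or all of $\mathbb Z/k$, this graph is plane. Otherwise it has $|A|$ vertices and $k-|A|$ faces, so it has genus one.

The graph $G_{k,\emptyset}$ is the $k$-fold blow-up of a single non-loop edge. By Lemma 3.2,
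$$\mathbf e_i\circ T_j=T_{j+1}\qquad\text{for all }i,j.\tag{6}$$
The criterion of Lemma 4.1, computed by (5), does not depend on which transitions are starred. So (6) holds for every $A$.

Every elementary ribbon graph is some $G_{3,A}$. Indeed, by (F2) and (5), exactly two pairs of edges alternate along any of its tours. The tour must then visit the medial vertices in the pattern $b\,a\,c\,b\,c\,a$, which gives $D_3$.

The isomorphism type of $G_{3,A}$ depends only on $|A|$. So there are signs $\varepsilon_0,\dots,\varepsilon_3$ with $\alpha=\Gamma^{\varepsilon_{|A|}}$ on $G_{3,A}$. We show that these four signs are equal.

By (6), $J(G_{4,A})$ is cyclic of order $4$, generated by $t=\mathbf e_1=\dots=\mathbf e_4$. Under $\alpha$, the element $t$ defines a cyclic order on $T_1,\dots,T_4$. Let $\eta_i=1$ if the induced cyclic order on the three tours other than $T_i$ is the standard one, and let $\eta_i=-1$ otherwise. For each of the six cyclic orders, the set $\{i:\eta_i=-1\}$ is empty, is everything, or is a pair $\{i,i+1\}$. Hence
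$$\eta_1+\eta_3=\eta_2+\eta_4.$$

Take the minor by the straight transition at $i$. The two moves of $t$ that avoid $T_i$ descend to it, by (C1). So $t$ acts there by the induced cyclic order, and $\eta_i=\varepsilon_{|A\setminus i|}$. The choices $A=\{4\}$, $A=\{2,4\}$ and $A=\{1,2,3\}$ give, in turn,
$$\varepsilon_0=\varepsilon_1,\qquad\varepsilon_1=\varepsilon_2,\qquad\varepsilon_2=\varepsilon_3.$$

After inverting $\alpha$ if necessary, it therefore agrees with $\Gamma$ on all elementary objects. Theorem 3.1 completes the proof. ∎

## 5. Regular matroids

In this section and the next, we denote a basis by its unstarred elements. The elementary regular matroids are $U_{1,3}$ and $U_{2,3}$.

**Lemma 5.1.** *Let $\alpha$ be a consistent algorithm on a family of signed representations that contains all oriented matroids of plane graphs with all acyclic signatures. There is a sign $\varepsilon$ such that $\alpha=\Gamma^{\varepsilon}$ on every object with matroid $U_{1,3}$. Likewise, there is a single sign $\varepsilon^*$ for $U_{2,3}$.*

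*Proof.* For each object $U$ with matroid $U_{1,3}$, define $\varepsilon(U)$ by $\alpha=\Gamma^{\varepsilon(U)}$.

After reorientation, the chosen cocircuit of $U$ is positive. Its circuit signature is then a tournament on three elements. This tournament is transitive: if $x_1-x_2$ and $x_2-x_3$ are chosen, then $x_1-x_3$ conforms to the basis $x_2$. So all these objects are related by relabelling and reorientation. It suffices to show that reorienting one element preserves $\varepsilon(U)$.

Let $U$ have elements $x_1,x_2,f$. Let $U'$ be obtained by reorienting $f$ and renaming it $h$. Let $N$ be a triangle with one doubled side $x_1,x_2$ and other sides $f,h$. Orient and sign $N$ so that $N/h=U$ and $N/f=U'$. This can be done acyclically, because the circuits of $N$ correspond linearly to those of $U$, and the two prescribed cocircuits are linearly independent.

The group $J(N)=\mathbb Z/5$ is generated by $t=\mathbf e_{x_1}$. We have $\mathbf e_{x_2}=\pm t$ and $\mathbf e_f,\mathbf e_h\in\{\pm2t\}$.

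Under $\alpha$, the element taking $x_1f$ to $x_2f$ is not $\pm\mathbf e_f$. Otherwise the move would survive deleting $h$, after which $f$ is a coloop and $\mathbf e_f=0$. So this element is $\eta t$ with $\eta=\pm1$. Similarly, the element taking $x_1h$ to $x_2h$ is $\eta't$ with $\eta'=\pm1$.

The element $\theta_i$ taking $x_if$ to $x_ih$ is not $\pm t$, because contracting $x_i$ makes the other parallel edge a loop. So $\theta_i=\pm2t$, and
$$(\eta-\eta')t=\theta_1-\theta_2\in\{0,\pm t\}.$$
This forces $\eta=\eta'$.

By (C1), the same generator on $x_1$ takes the basis $x_1$ to the basis $x_2$ in $U$ and in $U'$. This is also true for $\Gamma$, which is invariant under reorientation. Hence $\varepsilon(U)=\varepsilon(U')$. The argument for $U_{2,3}$ is dual. ∎

### Proof of Theorem B

The main theorem of [DMTY] states that $\Gamma$ satisfies (C1) and (C2) on regular matroids with triangulating signatures, which include the acyclic ones. Negating the circuit signature or the cocircuit signature preserves both classes and commutes with minors. So the four listed algorithms are consistent.

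The matroid $U_{1,3}$ is a blow-up of a coloop. By Lemma 3.2, negating its circuit signature inverts $\Gamma$, while negating its cocircuit signature has no effect. For $U_{2,3}$ the roles are exchanged. So the four algorithms are distinct.

Given a consistent $\alpha$, take $\varepsilon,\varepsilon^*$ from Lemma 5.1. Let $\alpha'$ assign to $(M,\sigma,\sigma^*)$ the action that $\alpha$ assigns to $(M,\varepsilon\sigma,\varepsilon^*\sigma^*)$. Then $\alpha'$ is consistent and agrees with $\Gamma$ on elementary objects. By Theorem 3.1, $\alpha'=\Gamma$. ∎

## 6. Proof of Theorem C

By §§2.2 and 4.1, the representations of ribbon graphs of genus at most one, with arbitrary acyclic signatures, form a family. Suppose that $\alpha$ is a consistent algorithm on it.

Let $K$ be the representation of the one-vertex torus graph with three pairwise interlaced loops. With suitable labels and orientations, its signed circuits are, up to sign,
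$$x+y+z,\qquad x-y^*+z^*,\qquad y-z^*+x^*,\qquad z-x^*+y^*.$$
Its bases are $\emptyset,xy,xz,yz$, and $2\mathbf e_x=0$ in $J(K)$.

**Step 1. For every acyclic signature of $K$, we have $\mathbf e_x\cdot\emptyset=xy$.**

Blow up $z^*$, so that $Y_{\{z^*\}}=\{\emptyset,xy\}$. In every relation of $J(K[z^*,k])$, the coefficients of $\mathbf e_x$ and $\mathbf e_y$ have even sum. So $\mathbf e_x$ is not a multiple of $\mathbf e_z$. By Lemma 3.5, the target of $\mathbf e_x$ at $\emptyset$ is therefore $xy$. Let $s$ be its displacement.

The second and third circuits give $\mathbf e_y=\mathbf e_x+\mathbf e_z$ and $-\mathbf e_y=\mathbf e_x-\mathbf e_z$. By Lemma 3.5, the displacements of $\pm\mathbf e_y$ are $s+1$ and $s-1$ in some order. Both lie in $\{0,\pm1\}$, so $s=0$. Taking $k=1$ in Lemma 3.4 proves the claim.

**Step 2. For every acyclic signature of the representation $N=K[x,2]$, one of $\pm\mathbf e_x$ takes $x_1y$ to $x_2y$.**

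Each of the two bases $(\pm\mathbf e_x)\cdot\emptyset$ omits some copy of $x$. Removing that copy and applying Step 1 shows that both lie in $\{x_1y,x_2y\}$. The lifts of the second and third circuits give $3\mathbf e_x=0$ in $J(N)$. Hence $\{\emptyset,x_1y,x_2y\}$ is an orbit of $\mathbf e_x$, which proves the claim.

**Step 3. Two signatures give a contradiction.**

The lattice $N$ has the basis
$$P_i=x_i-y^*+z^*\quad(i=1,2),\qquad Q=y-z^*+x_1^*+x_2^*,\qquad R=z+y^*-x_1^*-x_2^*.$$
Up to sign, its remaining circuits are $x_1-x_2=P_1-P_2$ and $x_i+y+z=P_i+Q+R$.

For $r\in\{1,-3\}$, let $w_r$ be the linear functional with values $3,1,1,r$ on $P_1,P_2,Q,R$. It vanishes on no circuit. So the signed circuits on which it is positive form an acyclic signature $\sigma_r$. By Step 2, there is a sign $\eta_r$ such that $\eta_r\mathbf e_x$ takes $x_1y$ to $x_2y$ for this signature. This move descends to both $N/z^*$ and $N/y$.

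The circuits of $N/z^*$ come from $P_1,P_2,Q$ and $P_1-P_2$. So its signature does not depend on $r$. Its Jacobian has order $3$, and therefore $\eta_1=\eta_{-3}$.

The minor $N/y$ is $U_{1,3}$, with $\mathbf e_z=-\mathbf e_x$ in its Jacobian. Both induced signatures contain $x_1-x_2$, $x_1+z$ and $x_1^*+x_2^*-z^*$. The signature for $r=1$ contains $x_2+z$, and the signature for $r=-3$ contains its negative. Thus, in $J(N/y)$,
$$\beta(x_2)-\beta(x_1)=\begin{cases}\mathbf e_x&r=1,\\ \mathbf e_x-\mathbf e_z=-\mathbf e_x&r=-3.\end{cases}$$
Lemma 5.1 now gives $\eta_1=\varepsilon$ and $\eta_{-3}=-\varepsilon$, a contradiction. ∎
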